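\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{axiom}{\sc Axiom}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\title{\bf Canonical Posterior-Mean Separable Costs of Information Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize the state-dependent stochastic choice data that can be generated by a posterior-mean separable cost of information with a concave derivative, so that more information is never cheaper. One axiom, \emph{no improving pooling}, is necessary and sufficient. This answers a question of Mensch and Malik, whose axioms we show to be strictly weaker as soon as there are three states. The characterization holds for any prior, for posterior means of any finite dimension, and for any number of menus of any size. With finite data, it can be tested by a single linear program of polynomial size.
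\end{abstract}

\section{Introduction}

A decision maker (DM) who can learn before acting often cares about the state only through an expectation, such as the expected value of a good or the expected return on an asset. Models of such problems commonly take the cost of learning to be \emph{posterior-mean separable}: if $z_0$ is the prior mean, a signal whose posterior mean has distribution $F$ costs
\begin{equation}\label{cost}
C(F)=c(z_0)-\int c\,dF,
\end{equation}
where the \emph{derivative} $c$ is concave. This class is due to \cite{RRS}, and it is tractable because the DM's problem can be solved with the price functions of \cite{DM}. Concavity ensures that a more informative signal is never cheaper, which makes the cost \emph{canonical} in the sense of \cite{DDMO}. We ask which choice data such a cost can explain.

The closest work is \cite{MM}, who build on \cite{CD} and \cite{Denti}.\footnote{Throughout, we refer to the arXiv version of \cite{MM}.} Their main theorem concerns a finite set of states $Z\subset[0,1]$ and $n$ finite menus. It shows that the data can be rationalized by (\ref{cost}) for \emph{some} function $c$ exactly when they satisfy \emph{no improving action switches} (NIAS) and \emph{no improving posterior-mean cycles} (NIPMC). The function they construct need not be concave, either in that theorem or in its extensions to several priors and to a continuum of states. For concavity they give a sufficient condition, which involves $n^{|Z|}$ linear programs, and they leave a necessary and sufficient condition as an open question.

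We provide such a condition. \emph{No improving pooling} (NIP) says that the DM cannot gain by using her information differently across decision problems, so long as the aggregate distribution of her posterior means is a mean-preserving contraction of the observed one. Our results are as follows.
\begin{enumerate}
\item NIP holds if and only if the data are rationalized by (\ref{cost}) with $c$ concave (Theorem \ref{main}). The states, the menus and the set of menus may all be infinite. The posterior mean may be a vector, and payoffs need not depend on it alone. If the set of acts is compact, $c$ can be chosen to be Lipschitz.
\item In the one-dimensional model, the result extends to priors that vary across problems, provided they have finitely many distinct means. Here we find the best possible Lipschitz constant (Theorem \ref{uniform}). This extension is false with infinitely many prior means, and it is false with two priors in two dimensions.
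\item With finite data, NIP is the feasibility of one linear program (Proposition \ref{LP}). In the one-dimensional model, its size does not depend on the number of states.
\item Concavity has empirical content. For every finitely supported prior with at least three states, there is a two-menu dataset that satisfies NIAS and NIPMC but not NIP (Proposition \ref{content}).
\end{enumerate}

As in the earlier papers, $c$ is a Lagrange multiplier. With finite data it can be obtained from Farkas' lemma. With infinite data, separation yields only approximate multipliers, and these might diverge. Two features of the problem prevent this. First, the DM can always remain uninformed, so the cost of each observed signal is at most its value. For a concave function, this bound gives control on a relative neighborhood of the prior mean. Second, the posterior means of a signal can be moved by mixing in a small amount of another signal, at a loss proportional to the distance moved. As a result, with a compact set of acts, arbitrarily steep costs are never needed to deter a deviation.

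Infinite datasets are studied by \cite{Reny} in consumer theory, where concavity of utility acquires testable content that it lacks in the finite setting of \cite{Afriat}. \cite{GKS} use compactness to pass from finite to infinite data in several theorems, including that of \cite{CD} for general attention costs. \cite{CDL} characterize posterior-separable costs from data on a rich domain of decision problems, \cite{OM} do so from menu preferences under a smoothness condition, and \cite{Mensch} gives revealed-preference tests for Bayesian persuasion, including persuasion about means.

On the technical side, the idea of obtaining compactness by normalizing concave functions at a point comes from martingale transport \citep{BNT}, where \cite{BLO} also obtain Lipschitz multipliers. The restriction of a cost to an affine subspace in which the prior is interior appears in \cite{OM}. Our linear program uses price functions as in \cite{DM} and \cite{DK}.

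Section 2 sets up the model. Section 3 states the axiom and the main theorem. Section 4 treats varying priors, the linear program, and the comparison with NIPMC. Section 5 concludes. Proofs are in the appendix.

\section{Preliminaries}

\subsection{Model}

The state $\omega$ lies in a standard Borel space $\Omega$ and has prior $\pi$. A statistic $\z:\Omega\to\R^d$ is integrable, with distribution $F_0$ and mean $z_0$. The set of acts $X$ is a metric space that is a countable union of compact sets. Utility $u:X\times\Omega\to\R$ is continuous in the act and measurable in the state, and $\sup_{a\in X'}|u(a,\cdot)|$ is integrable for each compact $X'\subset X$. The analyst knows $\pi$, $\z$ and $u$.

A \emph{menu} is a nonempty closed set $A\subset X$. A \emph{choice rule} for $A$ is a measurable map $\rho:\Omega\to\Delta(A)$ under which utility is integrable. We write $U(\rho)$ for its expected utility. The rule is \emph{simple} if it uses only finitely many acts.

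\begin{defn}
A \emph{dataset} consists of a nonempty family $\mathcal A$ of menus, of any cardinality, and a choice rule $\sigma_A$ for each $A\in\mathcal A$.
\end{defn}

In the \emph{scalar model}, $\Omega=Z\subset[0,1]$, $\z$ is the identity, $X$ is compact, and $u(a,z)=u_0(a)+u_1(a)z$ with $u_0,u_1$ continuous. We then write $\phi_A(z)=\max_{a\in A}u(a,z)$. Theorem 1 of \cite{MM} concerns the scalar model with $Z$, $X$ and $\mathcal A$ finite. If instead $\Omega$ is finite and $\z(\omega)$ is the unit vector indexed by $\omega$, then the posterior mean is the posterior itself, as in \cite{Denti}.

Let $\mathcal P$ be the convex cone of functions on $\R^d$ that are minima of finitely many affine functions. For finite measures with finite first moments, we write $F\succeq G$, and call $G$ a \emph{mean-preserving contraction} of $F$, if
\begin{equation}\label{order}
\int c\,dF\le\int c\,dG\qquad\text{for all }c\in\mathcal P.
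\end{equation}
Every upper-semicontinuous concave $c:\R^d\to[-\infty,\infty)$ is a decreasing limit of a sequence in $\mathcal P$, so (\ref{order}) extends to all such $c$. The distributions of posterior means that signals can generate form the set $\mathcal I_{F_0}=\{F:F_0\succeq F\}$ \citep{Strassen}.

\begin{defn}\label{canonical}
A cost is \emph{canonical posterior-mean separable} if it has the form (\ref{cost}) for an upper-semicontinuous concave $c:\R^d\to[-\infty,\infty)$ that is finite at $z_0$.
\end{defn}

Such a cost is affine in $F$, increasing in $\succeq$, and zero for the uninformative signal. Conversely, in the setting of \cite{MM}, a posterior-mean separable cost with these properties has a concave derivative \citep[Claim 1]{RRS}. A derivative defined only on $[0,1]$ is extended by $-\infty$.

A \emph{plan} for $A$ consists of a signal $s$ and a possibly random choice of an act in $A$ given $s$, such that utility is integrable. It induces a choice rule $\rho$ and yields $U(\rho)-C(F)$, where $F$ is the distribution of $E[\z\mid s]$.

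\begin{defn}
The cost $C$, or its derivative $c$, \emph{rationalizes} the dataset if each $\sigma_A$ is induced by an optimal plan for $A$.
\end{defn}

\subsection{Revealed Posterior Means}

Following \cite{CM} and \cite{MM}, we treat the chosen act as a signal. For a choice rule $\rho$, the \emph{revealed posterior mean} is $z_\rho(a)=E[\z\mid a]$, and $F_\rho$ is its distribution. If $\rho$ is simple, then act $a$ has probability $\rho(a)=E[\rho(a|\cdot)]$, and $\rho(a)z_\rho(a)=E[\rho(a|\cdot)\z]$. Define
\[
W(\rho,c)\coloneqq U(\rho)+\int c\,dF_\rho .
\]
Up to the constant $c(z_0)$, this is the payoff of the plan whose signal recommends an act according to $\rho$.

\begin{lemma}\label{direct}
Let $c$ be as in Definition \ref{canonical}.
\begin{enumerate}[(i)]
\item If a plan has distribution of posterior means $F$ and induces $\rho$, then $F\succeq F_\rho$.
\item The function $c$ rationalizes the dataset if and only if
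\begin{equation}\label{opt}
W(\rho,c)\le W(\sigma_A,c)\quad\text{for all $A\in\mathcal A$ and all simple rules $\rho$ for $A$.}
\end{equation}
In that case $\int c\,dF_{\sigma_A}$ is finite, and recommending according to $\sigma_A$ is optimal.
\end{enumerate}
\end{lemma}

\section{Axiomatization of Canonical Posterior-Mean Separability}

The characterization rests on one axiom.

\begin{axiom}[No Improving Pooling]
Let $A_1,\dots,A_n\in\mathcal A$, let $\beta_1,\dots,\beta_n\ge0$, and let $\rho_i$ be a simple choice rule for $A_i$. Then
\begin{equation}\label{NIP}
\sum_{i=1}^n\beta_iF_{\sigma_{A_i}}\succeq\sum_{i=1}^n\beta_iF_{\rho_i}
\quad\Longrightarrow\quad
\sum_{i=1}^n\beta_iU(\sigma_{A_i})\ge\sum_{i=1}^n\beta_iU(\rho_i).
\end{equation}
\end{axiom}

To interpret NIP, suppose that the DM faces $A_i$ with frequency $\beta_i$. Collect the posterior means that she reaches in all of these problems, pool some of them, possibly from different problems, and distribute the results among the problems in a feasible way. This cannot raise her average cost, so it should not raise her average utility.

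For finite menus, the case $n=1$ already implies the NIAS condition of \cite{CM}, which says that replacing an act $a$ by another act $b$ whenever $a$ is chosen is not profitable. In the scalar model with finite menus, NIP is equivalent to NIAS together with the requirement that, for all $G_i\in\mathcal I_{F_0}$,
\begin{equation}\label{NIPscalar}
\sum_i\beta_iF_{\sigma_{A_i}}\succeq\sum_i\beta_iG_i
\quad\Longrightarrow\quad
\sum_i\beta_i\int\phi_{A_i}\,dF_{\sigma_{A_i}}\ge\sum_i\beta_i\int\phi_{A_i}\,dG_i .
\end{equation}
Indeed, acting optimally on a signal with distribution $G_i$ gives a rule $\rho_i$ with $U(\rho_i)=\int\phi_{A_i}dG_i$ and $G_i\succeq F_{\rho_i}$. Conversely, $U(\rho)\le\int\phi_A\,dF_\rho$ for every rule $\rho$, with equality for $\sigma_A$ under NIAS.

Condition (\ref{NIPscalar}) differs in two ways from NIPMC, which we recall in Section 4.3. It allows the aggregate distribution to contract, whereas NIPMC holds it fixed. It also uses only the actual prior, whereas NIPMC ranges over counterfactual priors and tracks where the feasibility constraint binds. The next example shows what pooling can detect.

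\medskip
\noindent\textbf{Example 1:} Let $Z=\{0,\frac12,1\}$ with a uniform prior, and let $\varepsilon=\frac1{200}$. Identify acts with their payoffs, and consider
\[
A=\{0,\ z-\tfrac35\},\qquad B=\{\varepsilon(\tfrac12-z),\ 0,\ \varepsilon(z-\tfrac78)\}.
\]
From $A$, the DM takes the first act in state $0$ and the second otherwise. From $B$, she takes the first act in state $0$, the third with probability $\frac12$ in state $1$, and the second otherwise. Hence
\[
F_{\sigma_B}=\tfrac13\delta_0+\tfrac12\delta_{2/3}+\tfrac16\delta_1\ \succeq\ \tfrac13F_0+\tfrac23\delta_{1/2}.
\]
The information that she acquires in $B$ is worth less than $\varepsilon$. If $c$ is concave, it follows that full information costs less than $3\varepsilon$. Yet in $A$ she forgoes $\frac1{30}>3\varepsilon$ by taking the wrong act in state $\frac12$. So no concave $c$ rationalizes these data. The proof of Proposition \ref{content} shows that they nevertheless satisfy NIAS and NIPMC. $\square$
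\medskip

The first step toward sufficiency is to rationalize the data approximately, against finitely many acts at a time.

\begin{lemma}\label{approx}
Suppose that NIP holds. Let $A_1,\dots,A_n\in\mathcal A$, let $B_i\subset A_i$ be finite and nonempty, and let $\varepsilon>0$. Then there is $c\in\mathcal P$ such that
\[
W(\rho,c)\le W(\sigma_{A_i},c)+\varepsilon\quad\text{for all $i$ and all rules $\rho$ for $B_i$.}
\]
\end{lemma}

Our main result removes both the error and the finiteness.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item A dataset satisfies NIP if and only if it is rationalized by a canonical posterior-mean separable cost.
\item If $X$ is compact, the concave derivative of this cost can be chosen real-valued and Lipschitz on $\R^d$.
\end{enumerate}
\end{theorem}

Necessity follows by adding up the inequalities (\ref{opt}). For sufficiency, we normalize the functions from Lemma \ref{approx} to have maximum $0$ at $z_0$, and take a pointwise limit. The option of remaining uninformed keeps the limit finite near $z_0$, within the affine subspace spanned by the revealed posterior means. This allows us to take its upper-semicontinuous envelope without creating profitable deviations. For part (ii), we replace $c$ by its smallest $\lambda$-Lipschitz majorant. When $\lambda$ is large, a profitable deviation under the new cost can be converted into one under the old cost.

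Part (ii) says that, with a compact set of acts, the Lipschitz condition used in price-function arguments places no further restriction on data. Without compactness, the value $-\infty$ may be needed. Let $\Omega=\{0,1\}$ with a uniform prior and $\z$ the identity, and suppose that the DM always takes the first act from $\{0,\,n(z-\frac12)\}$, for every $n\in\mathbb N$. These data are rationalized by a function that is finite only at $\frac12$. No real-valued $c$ rationalizes them, since full information is worth $n/4$.

\section{Extensions and Discussion}

\subsection{Uniform Costs Across Priors}

Suppose now that each $A\in\mathcal A$ comes with its own prior, under which $U(\rho)$ and $F_\rho$ are computed for rules for $A$. The statement of NIP is unchanged. We say that an upper-semicontinuous concave $c$, finite at every prior mean, \emph{uniformly rationalizes} the dataset if it rationalizes each observation under its own prior. In the scalar model, let
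\[
L\coloneqq\sup_{A\in\mathcal A}\ \max_{a,b\in A}\,[u_1(a)-u_1(b)].
\]

\begin{theorem}\label{uniform}
In the scalar model, suppose that the priors have $J<\infty$ distinct means. Then NIP holds if and only if a concave $c$ uniformly rationalizes the dataset. This function can be chosen $JL$-Lipschitz on $[0,1]$. For each $J$ and $L>0$, no smaller constant works for all datasets.
\end{theorem}

With one prior, the constant in Theorem \ref{main}(ii) can therefore be taken to be $L$ in the scalar model, whatever the prior and the observed choices. The next example proves that $JL$ is best possible and that $J$ must be finite.

\medskip
\noindent\textbf{Example 2:} Let $Z=\{0,1\}$ and $L>0$. Take disjoint intervals $[l_j,l_j+4h_j]\subset[0,1]$, with $h_j>0$, for $j=1,\dots,J$. Under the prior with mean $l_j+2h_j$, the DM faces the two menus
\[
\{L(l_j+h_j-z),\ 0\}\qquad\text{and}\qquad\{0,\ L(z-l_j-3h_j)\}.
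\]
In each, she takes the first act at revealed mean $l_j+h_j$ and the second at $l_j+3h_j$, with equal probabilities. The function $c=-\sum_A\phi_A$ uniformly rationalizes the data, because each $\phi_A+c$ is concave and is affine between the two revealed means of $A$.

Now let $c$ be any concave function that uniformly rationalizes the data and is finite on the $j$th interval. Dropping the index $j$, let $s_1,s_2,s_3$ be the slopes of its chords over $[l,l+h]$, $[l+h,l+3h]$ and $[l+3h,l+4h]$. In the first menu, the DM could use the means $l$ and $l+3h$ with probabilities $\frac13$ and $\frac23$. This changes her payoff by $\frac h3(L-s_1+s_2)$, so $s_1-s_2\ge L$. Symmetrically, $s_2-s_3\ge L$. The slope of $c$ thus falls by at least $2L$ over each interval, and any Lipschitz constant is at least $JL$.

Finally, take infinitely many intervals, with those for $j\ge3$ lying between the first two. NIP holds, since each finite part of the dataset is uniformly rationalized. A concave $c$ that uniformly rationalized all of it would be finite at the revealed means in the first two intervals. Its slope would then be bounded between those intervals, which is impossible. $\square$
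\medskip

The restriction to one dimension cannot be dropped either.

\medskip
\noindent\textbf{Example 3:} Let $\z$ map three states to the vertices of a triangle in $\R^2$ that contains the disc of radius $2$ about the origin. Every distribution on the triangle with the correct mean is then feasible. Under the prior with mean $(0,1)$, the DM faces one menu for each pair $\pm e$ of unit vectors. It consists of two acts that pay zero, which she takes at the means $(0,1)\pm e$. Under the prior with mean $(0,-1)$, she faces the menu $\{z_1,-z_1\}$ and takes its acts at the means $(0,0)$ and $(0,-2)$. Each finite part of this dataset is uniformly rationalized by $c(z)=\min\{0,Mz_2-|z_1|\}$ for large $M$. So NIP holds.

Suppose that a concave $c$ uniformly rationalizes the whole dataset. After subtracting a supporting affine function, we have $c\le0=c(0,1)$. The menus with zero payoffs force $c=0$ on the unit circle about $(0,1)$. Let $0<y<1$ and $x=\sqrt{2y-y^2}$. In the last menu, consider the signal that puts probability $\frac{1+y}{2+y}$ on $(0,-2)$ and divides the rest equally between $(x,y)$ and $(-x,y)$. It changes the DM's payoff by
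\[
\frac{2x+y\,c(0,-2)}{2(2+y)}.
\]
Since $c(0,-2)$ is finite, this is positive for small $y$, a contradiction. $\square$

\subsection{A Linear Programming Test}

We return to a single prior. With finite menus, NIP reduces to inequalities in the style of \cite{Afriat}.

\begin{proposition}\label{LP}
Suppose that $\mathcal A$ consists of finitely many finite menus. Then NIP holds if and only if there are affine functions $t_{A,a}:\R^d\to\R$, one for each $A\in\mathcal A$ and $a\in A$, such that whenever $\sigma_A(a)>0$,
\begin{align}
t_{A,a}(z_{\sigma_A}(a))&\le t_{B,b}(z_{\sigma_A}(a))&&\text{for all }B\in\mathcal A,\ b\in B,\label{LP1}\\
u(a,\omega)+t_{A,a}(\z(\omega))&\ge u(b,\omega)+t_{A,b}(\z(\omega))&&\text{for all }b\in A,\label{LP2}
\end{align}
where (\ref{LP2}) is imposed at almost every $\omega$ with $\sigma_A(a|\omega)>0$. For any solution, $c=\min_{A,a}t_{A,a}$ rationalizes the dataset.
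\end{proposition}

Condition (\ref{LP1}) makes $t_{A,a}$ tangent to $c$ at the revealed mean of $a$. Condition (\ref{LP2}) says that each state is assigned to an act that is best net of marginal information costs. In the scalar model, $\max_a[u(a,\cdot)+t_{A,a}]$ is a price function for $A$.

Let $N=\sum_A|A|$. The system has $(d+1)N$ unknowns, and at most $(|\Omega|+1)N^2$ inequalities when $\Omega$ is finite. In the scalar model, both sides of (\ref{LP2}) are affine in the state. It therefore suffices to impose it at the lowest and highest points in the support of the state conditional on $a$. For any prior, discrete or not, the exact test then has $2N$ unknowns and at most $3N^2$ inequalities.

\subsection{The Empirical Content of Concavity}

Consider the scalar model with $Z$ finite, $\{0,1\}\subset Z$, and prior probabilities $f_0(z)>0$. Write $I_{F,G}(x)=\int(x-z)^+\,d(F-G)(z)$. The axiom NIPMC of \cite{MM} requires that
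\[
\sum_i\beta_i\int\phi_{A_i}\,dF_i\ge\sum_i\beta_i\int\phi_{A_i}\,dG_i
\]
for all menus $A_i\in\mathcal A$, weights $\beta_i\ge0$, priors $F_0^i$ on $Z$, and $F_i,G_i\in\mathcal I_{F_0^i}$ such that:
\begin{enumerate}[(a)]
\item $\supp F_i\subset\supp F_{\sigma_{A_i}}$;
\item $I_{F_0^i,F_i}(x)=0$ whenever $I_{F_0,F_{\sigma_{A_i}}}(x)=0$;
\item $\sum_i\beta_iF_i=\sum_i\beta_iG_i$.
\end{enumerate}

By Theorem \ref{main} and their Theorem 1, NIP implies NIAS and NIPMC for finite datasets. With two states the converse holds, by a familiar argument \citep[see][]{LR}. Every mean-preserving spread within $[0,1]$ is then feasible and weakly raises $\int\phi_A\,dF$, so a rationalizing $c$ can be replaced by its concave envelope. \cite{MM} show by example that this replacement can fail with more states. That leaves open whether some \emph{other} concave function always rationalizes the same data. The answer is no.

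\begin{proposition}\label{content}
If $|Z|\ge3$, then for every prior with full support there are acts and a dataset, with one menu of two acts and one of three, that satisfies NIAS and NIPMC but violates NIP.
\end{proposition}

These data have a posterior-mean separable rationalization. By \cite{CD}, they also have one that is monotone in information. They have none that is both.

\section{Conclusion}

For a fixed prior, no improving pooling is the entire behavioral content of canonical posterior-mean separable costs. It is strictly stronger than the axioms for a possibly nonconcave derivative, and with finite data it is checked by one linear program. Across priors, it remains sufficient in the scalar model with finitely many prior means, and Examples 2 and 3 show the limits of that result.

Our argument uses the finite dimension of $\z$, both to find a neighborhood on which $c$ is bounded and to move posterior means at a proportional loss. We do not know whether Theorem \ref{main} has a counterpart for costs that depend on the entire posterior over a continuum of states.

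\appendix

\section{Proofs of preliminary results}

We use the following minimax theorem.

\begin{lemma}[\citealp{Fan}]\label{minimax}
Let $\Xi$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $Y$ be a nonempty convex set. Suppose that $\Phi:\Xi\times Y\to\R$ is concave and upper-semicontinuous in its first argument and convex in its second. Then $\inf_Y\max_\Xi\Phi=\max_\Xi\inf_Y\Phi$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{direct}]
The act is independent of the state conditional on the signal, so $E[\z\mid a]=E[E[\z\mid s]\mid a]$. Jensen's inequality gives (i). Hence the recommendation plan is best among the plans that induce a given rule, and $c$ rationalizes the dataset if and only if (\ref{opt}) holds for all rules, simple or not. Taking $\rho$ constant shows that $\int c\,dF_{\sigma_A}$ is then finite.

It remains to show that simple rules suffice. Fix a rule $\rho$ for $A$, an act $a_0\in A$, and compact sets $X_n\uparrow X$. Let $h_{n,k}:A\to A$ be a measurable map with finite range that sends each point of $A\cap X_n$ to a point of $A\cap X_n$ within distance $1/k$, and sends all other points to $a_0$. Let $\rho_{n,k}$ be the simple rule that draws $a$ from $\rho$ and plays $h_{n,k}(a)$. By (i), $\int c\,dF_{\rho_{n,k}}\ge\int c\,dF_\rho$. Moreover, $\lim_n\lim_kU(\rho_{n,k})=U(\rho)$ by dominated convergence. The inner limit uses the bound $\sup_{b\in X_n\cup\{a_0\}}|u(b,\omega)|$, and the outer limit uses $|u(a,\omega)|+|u(a_0,\omega)|$. So (\ref{opt}) passes from the rules $\rho_{n,k}$ to $\rho$.
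\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
For later use, we allow $A_i$ to have its own prior $\pi_i$, with expectation $E_i$. Let $\Xi$ be the set of pairs $(\beta,\xi)$ in which $\beta$ is a probability vector in $\R^n$, and the functions $\xi_{i,a}\in L^\infty(\pi_i)$, for $a\in B_i$, are nonnegative and satisfy $\sum_{a\in B_i}\xi_{i,a}=\beta_i$. This set is convex and weak$^*$ compact. Each of its elements can be written as $\xi_{i,a}=\beta_i\rho_i(a|\cdot)$ for rules $\rho_i$ for $B_i$. For $c\in\mathcal P$, set
\[
\Phi(\beta,\xi;c)=\sum_i\beta_i\,[W(\rho_i,c)-W(\sigma_{A_i},c)].
\]
This is affine in $c$. If $c$ is the minimum of a finite set $T$ of affine functions, then
\[
\beta_iW(\rho_i,c)=\sum_{a\in B_i}\min_{t\in T}E_i\big[\xi_{i,a}\,(u(a,\cdot)+t(\z))\big],
\]
so $\Phi$ is concave and continuous in $(\beta,\xi)$.

Fix $(\beta,\xi)$. If $\sum_i\beta_iF_{\sigma_{A_i}}\succeq\sum_i\beta_iF_{\rho_i}$, then NIP gives $\Phi(\beta,\xi;0)\le0$. Otherwise some $c\in\mathcal P$ satisfies $\sum_i\beta_i\int c\,dF_{\rho_i}<\sum_i\beta_i\int c\,dF_{\sigma_{A_i}}$, and $\Phi(\beta,\xi;kc)\to-\infty$ as $k\to\infty$. In both cases $\inf_c\Phi\le0$. By Lemma \ref{minimax}, some $c\in\mathcal P$ satisfies $\max_\Xi\Phi\le\varepsilon$. Taking $\beta_i=1$ gives the result.
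\end{proof}

\section{Proof of Theorem \ref{main}}

By translating $\z$, assume that $z_0=0$. Assume also that $F_0$ is not concentrated on a proper linear subspace. If it is, we work in the smallest such subspace, which carries every feasible distribution, and extend $c$ at the end by composing it with the orthogonal projection.

\begin{lemma}\label{limit}
If NIP holds, the dataset is rationalized by an upper-semicontinuous concave $c:\R^d\to[-\infty,0]$ with $c(0)=0$ and the following property. There are a linear subspace $H$ and numbers $r,M>0$ such that $c=-\infty$ outside $H$, and $c(y)\ge-M$ for all $y\in H$ with $|y|\le r$.
\end{lemma}

\begin{proof}
\emph{Step 1: A pointwise limit.} Let $\mathcal K$ be the set of concave functions $c:\R^d\to[-\infty,0]$ with $c(0)=0$, with the topology of pointwise convergence. Addition and multiplication by positive scalars are continuous on $[-\infty,0]$. Hence $\mathcal K$ is a closed subset of $[-\infty,0]^{\R^d}$, and so is compact.

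Let $\mathcal G_A$ be the set of finitely supported $G$ with $F_{\sigma_A}\succeq G$. For $A\in\mathcal A$, a simple rule $\rho$ for $A$, $G\in\mathcal G_A$ and $\varepsilon>0$, consider the constraint
\[
W(\rho,c)\le U(\sigma_A)+\int c\,dG+\varepsilon .
\]
It involves finitely many values of $c$ and defines a closed subset of $\mathcal K$. Any finite collection of these constraints can be met. To see this, take $c\in\mathcal P$ from Lemma \ref{approx}, note that $\int c\,dF_{\sigma_A}\le\int c\,dG$, and subtract from $c$ an affine function that supports it at $0$. The subtraction changes both sides equally, since all the distributions have mean $0$. By compactness, some $c_*\in\mathcal K$ meets all the constraints. Thus
\begin{equation}\label{star}
W(\rho,c_*)\le U(\sigma_A)+\int c_*\,dG\quad\text{for all $A$, all simple $\rho$ for $A$, and all $G\in\mathcal G_A$.}
\end{equation}

\emph{Step 2: The limit is bounded near $0$.} A constant rule has finite $W(\rho,c_*)=U(\rho)$. So (\ref{star}) implies that $c_*$ is finite on the support of each $G\in\bigcup_A\mathcal G_A$. Let $H$ be the linear span of all these supports. Finitely many of the supports already span $H$; let $S$ be their union. The average of the corresponding distributions has mean $0$ and gives positive weight to every point of $S$. Hence $0$ is interior, relative to $H$, to the convex hull of $S$. On that hull, concavity gives $c_*\ge\min_Sc_*>-\infty$. So there are $r,M>0$ with $c_*(y)\ge-M$ for all $y\in H$ with $|y|\le r$.

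\emph{Step 3: Closure.} Define $c(z)=\lim_{\theta\uparrow1}c_*(\theta z)$ for $z\in H$, and $c=-\infty$ elsewhere. The upper-semicontinuous envelope of a proper concave function is given by its limits along segments from any point in the relative interior of its domain \citep[Theorem 7.5]{Rock}. By Step 2, $c$ is therefore concave and upper-semicontinuous. The map $\theta\mapsto c_*(\theta z)$ is concave and is maximized at $0$, so it is nonincreasing on $[0,1]$. Consequently
\begin{equation}\label{sandwich}
c\ge c_*\ \text{ on }H,\qquad c(z)\le c_*(\theta z)\ \text{ for all }z\in\R^d,\ \theta\in(0,1).
\end{equation}
In particular, $c$ satisfies the bounds in the lemma.

\emph{Step 4: Optimality.} Fix $A$, and let $Y$ have distribution $F_{\sigma_A}$. Take a refining sequence of finite partitions of $\R^d$ that generates the Borel sets, and let $Y_n$ be the expectation of $Y$ conditional on its cell in the $n$th partition. The distribution of $Y_n$ belongs to $\mathcal G_A$, and $Y_n\to Y$ almost surely by martingale convergence.

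Given a simple rule $\rho$ for $A$ and $\theta\in(0,1)$, define $\rho^\theta(a|\omega)=\theta\rho(a|\omega)+(1-\theta)\rho(a)$. This rule takes each act with the same probability as $\rho$, at the revealed mean $\theta z_\rho(a)$. By (\ref{star}) and (\ref{sandwich}),
\[
U(\rho^\theta)+\int c\,dF_\rho\le W(\rho^\theta,c_*)\le U(\sigma_A)+E[c(Y_n)].
\]
As $\theta\uparrow1$, the left side tends to $W(\rho,c)$. Since $c$ is nonpositive and upper-semicontinuous, Fatou's lemma gives $\limsup_nE[c(Y_n)]\le E[c(Y)]$. This proves (\ref{opt}).
\end{proof}

\begin{lemma}\label{lipschitz}
Let $X$ be compact, and let $c$ be as in Lemma \ref{limit}. For some $\lambda>0$, the dataset is rationalized by the concave, real-valued, $\lambda$-Lipschitz function
\[
\hat c(z)\coloneqq\max_{y\in H}\,\{c(y)-\lambda|z-y|\}.
\]
\end{lemma}

\begin{proof}
The maximum is attained because $c$ is upper-semicontinuous and nonpositive. The function $\hat c$ is concave and $\lambda$-Lipschitz, and it satisfies $-\lambda|z|\le\hat c(z)\le0$ and $\hat c\ge c$. Adding the integrable function $\sup_{a\in X}|u(a,\cdot)|$ to utility changes no comparison between plans, so assume that $u\ge0$. Let $\bar U=E[\sup_{a\in X}u(a,\cdot)]$.

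\emph{Step 1: Perturbations with a given first moment.} Consider the linear map $g\mapsto E[g\z]$ on the bounded measurable functions $g:\Omega\to\R$ with $E[g]=0$. If a vector $e$ is orthogonal to its range, then taking $g=\operatorname{sgn}(e\cdot\z)-E[\operatorname{sgn}(e\cdot\z)]$ gives $E|e\cdot\z|=0$, so $e=0$. The map is therefore onto $\R^d$, and has a linear right inverse $v\mapsto g_v$. For some $\kappa\ge1/r$, we have
\[
E[g_v]=0,\qquad E[g_v\z]=v,\qquad \sup_\omega|g_v(\omega)|\le\kappa|v|\qquad\text{for all }v\in\R^d.
\]
Set $\lambda=\kappa(M+2\bar U)$.

\emph{Step 2: Modifying a deviation.} Fix $A\in\mathcal A$ and a simple rule $\rho$ for $A$. Sums below run over the acts with $w_a\coloneqq\rho(a)>0$. Let $y_a\in H$ attain the maximum in $\hat c(z_\rho(a))$, and put
\[
v_a=y_a-z_\rho(a),\qquad D=\sum_aw_a|v_a|,\qquad\bar v=\sum_aw_av_a .
\]
Then $|\bar v|\le D$. Since the revealed means average to $0$, we also have $\bar v=\sum_aw_ay_a\in H$. Define
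\[
\xi_a=\rho(a|\cdot)+w_a(\kappa|v_a|+g_{v_a}),\qquad\xi_\varnothing=\kappa D-g_{\bar v}.
\]
We have $\xi_a\ge\rho(a|\cdot)$ and $\xi_\varnothing\ge0$. By linearity of $v\mapsto g_v$, these functions sum to $1+2\kappa D$ almost surely. Dividing by this constant gives the conditional probabilities of a signal. Consider the plan that plays $a$ after realization $a$, and an arbitrary act of $A$ after $\varnothing$. Since $u\ge0$, its expected utility is at least $U(\rho)/(1+2\kappa D)$.

For realization $a$, we have $E[\xi_a]=w_a(1+\kappa|v_a|)$ and $E[\xi_a\z]=w_ay_a$. Its posterior mean is thus $y_a/(1+\kappa|v_a|)$. Concavity and $c(0)=0$ give
\[
E[\xi_a]\ c\Big(\frac{y_a}{1+\kappa|v_a|}\Big)\ge w_a\,c(y_a).
\]
For realization $\varnothing$, we have $E[\xi_\varnothing]=\kappa D$. If $D>0$, its posterior mean is $-\bar v/(\kappa D)$. This lies in $H$ and has norm at most $r$, so $c$ is at least $-M$ there.

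\emph{Step 3: Comparison.} Since $c$ rationalizes the data, this plan is no better than $\sigma_A$. Hence
\[
(1+2\kappa D)\,W(\sigma_A,c)\ge U(\rho)+\sum_aw_ac(y_a)-\kappa DM.
\]
Using $W(\sigma_A,c)\le\bar U$ and $\hat c\ge c$, we obtain
\[
W(\sigma_A,\hat c)\ge W(\sigma_A,c)\ge U(\rho)+\sum_aw_ac(y_a)-\lambda D=W(\rho,\hat c).
\]
So $\hat c$ satisfies (\ref{opt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c$ rationalizes the dataset and that the premise of (\ref{NIP}) holds. By Lemma \ref{direct} and (\ref{order}), omitting terms with $\beta_i=0$,
\[
\sum_i\beta_i[U(\sigma_{A_i})-U(\rho_i)]\ge\sum_i\beta_i\int c\,dF_{\rho_i}-\sum_i\beta_i\int c\,dF_{\sigma_{A_i}}\ge0.
\]
The last sum is finite by Lemma \ref{direct}, so the subtraction is legitimate. Thus NIP holds. The converse is Lemma \ref{limit}, and part (ii) is Lemma \ref{lipschitz}.
\end{proof}

\section{Proofs from Section 4}

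\subsection{Proof of Theorem \ref{uniform}}

The necessity argument above does not use a common prior, and Example 2 shows that the constant cannot be lowered. For sufficiency, we show that the function in Lemma \ref{approx} can be replaced by a concave $JL$-Lipschitz function on $[0,1]$ that vanishes at $0$. This is enough. Such functions form a compact set in the supremum norm, and each constraint $W(\rho,c)\le W(\sigma_A,c)+\varepsilon$ is closed. The finite intersection property then yields one function that satisfies (\ref{opt}).

\emph{Step 1: Removing curvature.} Fix $A_i$, $B_i$, $\varepsilon$ and $c\in\mathcal P$ as in Lemma \ref{approx}. Let $c'$ be the right derivative of $c$, and let $m_1,\dots,m_J$ be the prior means. Define
\[
Q=\bigcup_{j=1}^J\,[c'(m_j)-L,\ c'(m_j)+L],\qquad\psi(p)=\operatorname{Leb}\big(Q\cap(-\infty,p]\big)-JL,
\]
and $\hat c(z)=\int_0^z\psi(c'(x))\,dx$. The function $\psi$ is nondecreasing with values in $[-JL,JL]$, so $\hat c$ is concave and $JL$-Lipschitz. Since $\psi(p)-p$ is nonincreasing, $e\coloneqq\hat c-c$ is convex.

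Fix $i$. Let $m$ be the prior mean for $A_i$, let $p=c'(m)$, and set
\[
\underline z=\inf\{z\in[0,1]:c'(z)\le p+L\},\qquad\bar z=\sup\{z\in[0,1]:c'(z)\ge p-L\}.
\]
Then $\underline z\le m\le\bar z$. Because $\psi$ has slope $1$ on $[p-L,p+L]$, the function $e$ is affine on $[\underline z,\bar z]$. The slopes of $\phi_{B_i}$ lie in some interval $[q,q+L]$. With $V=\phi_{B_i}+\hat c$ and $k=q+\psi(p)$, it follows that, almost everywhere,
\begin{align}
V'&\ge k\ \text{ on }(0,m),&V'&\le k\ \text{ on }(\bar z,1),\label{slope1}\\
V'&\ge k+L\ \text{ on }(0,\underline z),&V'&\le k+L\ \text{ on }(m,1).\label{slope2}
\end{align}

\emph{Step 2: Truncating a deviation.} Let $\rho$ be a rule for $B_i$, and let $Y$ have distribution $F_\rho$. Since $E(m-Y)^+=E(Y-m)^+\ge E(Y-\bar z)^+$, there is $x\in[0,m]$ with $E(x-Y)^+=E(Y-\bar z)^+$. Then $Y'=\min\{\max\{Y,x\},\bar z\}$ has mean $m$. By (\ref{slope1}), $V(Y')-kY'\ge V(Y)-kY$, and so $E[V(Y')]\ge E[V(Y)]$. The same comparison holds for any $f\in\mathcal P$ in place of $V$, with $k$ replaced by a supergradient of $f$ at $m$. Hence the distribution of $Y'$ is a mean-preserving contraction of $F_\rho$.

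Symmetrically, truncate $Y'$ from below at $\underline z$, and from above at a point of $[m,1]$ that preserves the mean. By (\ref{slope2}), the result has a distribution $G$ on $[\underline z,\bar z]$ with $F_\rho\succeq G$ and $\int V\,dG\ge\int V\,dF_\rho$.

\emph{Step 3: Comparison.} Some signal generates $G$. Choosing optimally from $B_i$ after this signal gives a rule $\rho'$ with $W(\rho',c)\ge\int(\phi_{B_i}+c)\,dG$, by Lemma \ref{direct}(i). Therefore
\begin{align*}
W(\rho,\hat c)\le\int V\,dF_\rho\le\int V\,dG&=\int(\phi_{B_i}+c)\,dG+e(m)\\
&\le W(\sigma_{A_i},c)+\varepsilon+e(m)\le W(\sigma_{A_i},\hat c)+\varepsilon .
\end{align*}
The equality holds because $e$ is affine on $[\underline z,\bar z]$, and the last inequality is Jensen's inequality for $e$. \qed

\subsection{Proof of Proposition \ref{LP}}

For a menu $A$, a rule $\rho$, and affine functions $t=(t_a)_{a\in A}$, let
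\[
\Psi(\rho,t)=\sum_{a\in A}E\big[\rho(a|\cdot)\,(u(a,\cdot)+t_a(\z))\big]=U(\rho)+\sum_{a:\rho(a)>0}\rho(a)\,t_a(z_\rho(a)).
\]
Its maximum over $\rho$ is $E[\max_a(u(a,\cdot)+t_a(\z))]$. For $t_A=(t_{A,a})_{a\in A}$, the rule $\sigma_A$ attains this maximum exactly when (\ref{LP2}) holds.

Given a solution of the system, let $c=\min_{A,a}t_{A,a}$. Then
\[
W(\rho,c)\le\Psi(\rho,t_A)\le\Psi(\sigma_A,t_A)=W(\sigma_A,c),
\]
where the equality follows from (\ref{LP1}). So $c$ rationalizes the data, and NIP holds.

Conversely, suppose that NIP holds. Apply Theorem \ref{main}(ii) to the finite set of acts $\bigcup_{A\in\mathcal A}A$ to obtain a concave $\lambda$-Lipschitz $c$ that rationalizes the data. Let $T$ be the closed convex set of affine majorants of $c$ on $\R^d$. Their slopes have norm at most $\lambda$, and $\min_{t\in T^A}\Psi(\rho,t)=W(\rho,c)$. The rules for $A$ form a weak$^*$ compact convex set, so Lemma \ref{minimax} gives
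\[
\inf_{t\in T^A}E\big[\max_a(u(a,\cdot)+t_a(\z))\big]=\max_\rho W(\rho,c)=W(\sigma_A,c).
\]
The objective on the left is continuous in $t$. It is at least $E[u(a,\cdot)]+t_a(z_0)$ for each $a$, while $t_a(z_0)\ge c(z_0)$. Its sublevel sets are therefore compact, and it has a minimizer $t_A$. We then have
\[
W(\sigma_A,c)\le\Psi(\sigma_A,t_A)\le\max_\rho\Psi(\rho,t_A)=W(\sigma_A,c).
\]
Equality in the second step gives (\ref{LP2}). Equality in the first gives $t_{A,a}(z_{\sigma_A}(a))=c(z_{\sigma_A}(a))$ whenever $\sigma_A(a)>0$. Since every $t_{B,b}$ majorizes $c$, this implies (\ref{LP1}). \qed

\subsection{Proof of Proposition \ref{content}}

Let $s<1$ be the smallest positive state, and let $y=E[\z\mid\z>0]$. Let $w$ be the mean of the positive states after half the mass of state $1$ has been removed. Then $s<w<y<1$. Fix $k\in(s,w)$ and $k'\in(y,1)$. Let $\eta=\min\{f_0(0),f_0(1)/2\}$, and choose
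\[
0<\varepsilon<\eta f_0(s)(k-s).
\]
The menus are
\[
A=\{0,\ z-k\},\qquad B=\{\varepsilon(s-z),\ 0,\ \varepsilon(z-k')\}.
\]
The DM chooses from them as in Example 1. Her revealed means are $0,y$ in $A$ and $0,w,1$ in $B$. Each act is strictly optimal at its revealed mean, so NIAS holds.

\emph{NIPMC holds.} Define the convex functions
\[
P_A(z)=z-k+\Big(\frac ks-\varepsilon\Big)(s-z)^+,\qquad P_B(z)=0,
\]
and let $c=\min\{P_A-\phi_A,\ P_B-\phi_B\}$. The two functions in this minimum both equal $-\varepsilon s$ at $0$, and both vanish at $w$ and $y$. At $1$, the second is the smaller. Hence, for each menu $A_i\in\{A,B\}$, we have $\phi_{A_i}+c\le P_{A_i}$, with equality on $\supp F_{\sigma_{A_i}}$.

Take $F_0^i$, $F_i$ and $G_i$ satisfying (a)--(c). Since $I_{F_0,F_{\sigma_A}}(s)=0$, condition (b) gives $\int P_{A_i}dF_0^i=\int P_{A_i}dF_i$ when $A_i=A$. This equality is trivial when $A_i=B$. By convexity of $P_{A_i}$ and (a),
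\[
\int(\phi_{A_i}+c)\,dG_i\le\int P_{A_i}\,dG_i\le\int P_{A_i}\,dF_0^i=\int P_{A_i}\,dF_i=\int(\phi_{A_i}+c)\,dF_i .
\]
Multiply by $\beta_i$ and sum. The terms in $c$ cancel by (c), which proves NIPMC.

\emph{NIP fails.} Let $\bar F=(1-z_0)\delta_0+z_0\delta_1$. By the choice of $\eta$, we can write $F_{\sigma_B}=\eta\bar F+(1-\eta)R$, where $R$ is a distribution with mean $z_0$. Since $\bar F\succeq F_0$, and both $R$ and $F_{\sigma_A}$ dominate $\delta_{z_0}$,
\[
\eta F_{\sigma_A}+F_{\sigma_B}\succeq\eta F_0+\delta_{z_0}.
\]
Let $\rho_B$ always take the act $0$. Let $\rho_A$ agree with $\sigma_A$, except that it takes the act $0$ in state $s$. Then $F_{\rho_B}=\delta_{z_0}$ and $F_0\succeq F_{\rho_A}$, so the premise of (\ref{NIP}) holds with weights $\eta$ and $1$. But
\[
\eta\,[U(\rho_A)-U(\sigma_A)]+U(\rho_B)-U(\sigma_B)\ge\eta f_0(s)(k-s)-\varepsilon>0,
\]
so its conclusion fails. \qed

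\end{document}
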